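\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsfonts,amsmath}
\biboptions{sort&compress}

\begin{document}

\begin{frontmatter}

\title{Kolmogorov widths of classes of Poisson integrals:\\ a short proof valid in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serdyuk and Bodenchuk computed Kolmogorov widths of the classes $C_{\beta,\infty}^q$ and $C_{\beta,1}^q$ of convolutions with the kernel $P_{q,\beta}(t)=\sum_{k=1}^{\infty}q^k\cos(kt-\beta\pi/2)$, $q\in(0,1)$, $\beta\in\mathbb{R}$, for all $n$ beyond an explicit threshold $n_q$.
We give a short proof of their theorem, which also shows that no threshold is needed.
For every $n\ge1$, the widths of dimensions $2n-1$ and $2n$ of $C_{\beta,\infty}^q$ in $C$ and of $C_{\beta,1}^q$ in $L$ are attained by trigonometric polynomials of order $n-1$.
The lower estimates follow from Borsuk's theorem, the maximum principle, and Vieta's formula for the product of the roots of a polynomial.
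\end{abstract}

\end{frontmatter}

\section{Introduction}

We write $L=L_1$, $L_\infty$, and $C$ for the usual spaces of real $2\pi$-periodic functions, with the norms $\|f\|_1=\int_0^{2\pi}|f(t)|\,dt$, $\|f\|_\infty=\operatorname{ess\,sup}|f|$, and $\|f\|_C=\max|f|$.
The relation $\varphi\perp1$ means that $\int_0^{2\pi}\varphi(t)\,dt=0$.

Given $q\in(0,1)$ and $\beta\in\mathbb{R}$, consider the Poisson kernel
\begin{equation*}
P_{q,\beta}(t)=\sum_{k=1}^{\infty}q^k\cos\Big(kt-\frac{\beta\pi}{2}\Big).
\end{equation*}
The class $C_{\beta,p}^q$ of Poisson integrals, $p=1,\infty$, consists of the functions
\begin{equation*}
f(x)=A+(P_{q,\beta}\ast\varphi)(x)=A+\frac1\pi\int_0^{2\pi}P_{q,\beta}(x-t)\varphi(t)\,dt
\end{equation*}
with $A\in\mathbb{R}$, $\|\varphi\|_p\le1$, and $\varphi\perp1$.

Put $X=C$ if $p=\infty$ and $X=L$ if $p=1$.
The deviation of the class from a subspace $Y\subset X$ is
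\begin{equation*}
E(C_{\beta,p}^q,Y)_X=\sup_{f\in C_{\beta,p}^q}\ \inf_{u\in Y}\|f-u\|_X.
\end{equation*}
The best trigonometric approximation and the Kolmogorov width of the class are
\begin{equation*}
E_n(C_{\beta,p}^q)_X=E(C_{\beta,p}^q,\mathcal{T}_{2n-1})_X,\qquad
d_m(C_{\beta,p}^q,X)=\inf_{\dim Y=m}E(C_{\beta,p}^q,Y)_X,
\end{equation*}
where $\mathcal{T}_{2n-1}$ is the $(2n-1)$-dimensional space of trigonometric polynomials of order at most $n-1$. Thus
\begin{equation}\label{chain}
d_{2n}(C_{\beta,p}^q,X)\le d_{2n-1}(C_{\beta,p}^q,X)\le E_n(C_{\beta,p}^q)_X.
\end{equation}

The last quantity in \eqref{chain} has long been known \cite{Krein,Nikolskii,Bushanskii,Shevaldin}.
For both values of $p$ it equals $\|P_{q,\beta}\ast\varphi_n\|_C$, where $\varphi_n(t)=\operatorname{sgn}\sin nt$.
The difficulty lies in the matching lower estimates
\begin{align}
d_{2n}(C_{\beta,\infty}^q,C)&\ge\|P_{q,\beta}\ast\varphi_n\|_C,\label{lowC}\\
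d_{2n-1}(C_{\beta,1}^q,L)&\ge\|P_{q,\beta}\ast\varphi_n\|_C.\label{lowL}
\end{align}
They have been established in the following ranges (see the account in \cite{SB2}):
\begin{itemize}
\item for all $n$ when $q\le1/7$ and $\beta\in\mathbb{Z}$, by Kushpel \cite{Kushpel88,Kushpel89};
\item for all $n$ when $q\le0.2$ and $\beta\in\mathbb{Z}$, or $q\le0.196881$ and $\beta\notin\mathbb{Z}$, by Shevaldin \cite{Shevaldin};
\item for all $q$, even $\beta$, and sufficiently large $n$, by Nguyen Thi Thieu Hoa \cite{Nguyen};
\item for all $q$, all $\beta$, and $n\ge n_q$, where $n_q\ge9$ is defined by an explicit inequality, by Serdyuk and Bodenchuk \cite[Theorem~2]{SB1}. In \cite{SB2} they lowered this threshold slightly; for $q=1/2$ it drops from $969$ to $963$.
\end{itemize}

These proofs verify Kushpel's condition $C_{y,2n}$, a sign condition on a fundamental $SK$-spline.
In \cite{SB1,SB2} this is done by writing a derivative of the spline as an elliptic function plus five remainders and estimating each of them.

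We neither use nor verify that condition.
We return instead to the topological method of Tikhomirov, Makovoz, and Pinkus \cite{Tikhomirov,Makovoz,Pinkus}, with the parametrization of step functions used by Hobby and Rice \cite{HobbyRice}.
It rests on the following classical fact.

\medskip
\textbf{Theorem 1 (K.~Borsuk \cite{Borsuk}).}
\textit{Let $\Sigma$ be a sphere centred at the origin of $\mathbb{R}^{m+1}$, taken in any norm.
Every continuous odd map of $\Sigma$ into an $m$-dimensional real normed space has a zero.}
\medskip

The method reduces the lower estimates to an extremal problem for step functions with values $\pm1$.
That problem is usually solved by assuming that convolution with the kernel does not increase the number of sign changes, a property that Poisson kernels lack in general \cite{Kushpel88,SB2}.
The new step here is Lemma~1, which solves the problem without counting sign changes of convolutions.

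Two earlier ideas are close to that lemma.
The passage from a step function to a rational function by exponentiation comes from the Markov moment problem \cite{AkhiezerKrein}.
Borsuk's theorem was combined with finite Blaschke products by Fisher and Micchelli \cite{FisherMicchelli} to find widths of classes of bounded analytic functions; see also Osipenko \cite{Osipenko} for periodic classes.
Of the results cited in this section, only Theorem~1 is used below without proof.

\section{Main results}

We begin with the lower estimates.

\medskip
\textbf{Theorem 2.}
\textit{For all $q\in(0,1)$, $\beta\in\mathbb{R}$, and $n\in\mathbb{N}$,
\begin{equation*}
d_{2n}(C_{\beta,\infty}^q,C)\ge\|P_{q,\beta}\ast\varphi_n\|_C,\qquad
d_{2n}(C_{\beta,1}^q,L)\ge\|P_{q,\beta}\ast\varphi_n\|_C.
\end{equation*}
In particular, \eqref{lowC} and \eqref{lowL} hold for every $n$.}

\medskip
\textbf{Proof.}
Write $P=P_{q,\beta}$, $\Phi=P\ast\varphi_n$, and $M=\|\Phi\|_C$.
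Since $\Phi(x+\pi/n)=-\Phi(x)$, we have $M=\max\Phi$.
Let $\Gamma_n$ be the set of $2\pi$-periodic step functions that take the values $\pm1$ and change sign at most $2n$ times per period.
Values at the jumps are disregarded.

\medskip
\textbf{Lemma 1.}
\textit{If $h\in\Gamma_n$ and $h\perp1$, then}
\begin{equation*}
\max_x\,(P\ast h)(x)\ge M,\qquad \min_x\,(P\ast h)(x)\le-M.
\end{equation*}

\textbf{Proof.}
The second inequality is the first one applied to $-h$, so we prove the first.
Consider the analytic function
\begin{equation*}
F_h(z)=\frac1\pi\sum_{k=1}^\infty z^k\int_0^{2\pi}h(t)e^{-ikt}\,dt,\qquad |z|<1.
\end{equation*}
By the definition of $P$,
\begin{equation}\label{conv}
(P\ast h)(x)=\operatorname{Re}\big(e^{-i\beta\pi/2}F_h(qe^{ix})\big).
\end{equation}
Since $h\perp1$, the real part of $F_h$ is the harmonic extension of $h$, and so
\begin{equation}\label{strip}
|\operatorname{Re}F_h(z)|=\bigg|\frac1{2\pi}\int_0^{2\pi}\frac{1-|z|^2}{|e^{it}-z|^2}\,h(t)\,dt\bigg|\le1.
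\end{equation}

Let $(a_j,b_j)$, $j=1,\dots,m$, be the maximal arcs of the circle on which $h=1$.
Then $1\le m\le n$ and $\sum_j(b_j-a_j)=\pi$.
For $k\ge1$,
\begin{equation*}
\int_0^{2\pi}h(t)e^{-ikt}\,dt=\frac{2}{ik}\sum_{j=1}^m\big(e^{-ika_j}-e^{-ikb_j}\big).
\end{equation*}
The expansion $\sum_{k\ge1}w^k/k=-\ln(1-w)$ therefore gives
\begin{equation}\label{rational}
e^{i\pi F_h(z)/2}=\frac{V(z)}{U(z)},
\end{equation}
where
\begin{equation*}
U(z)=\prod_{j=1}^m(1-ze^{-ia_j}),\qquad V(z)=\prod_{j=1}^m(1-ze^{-ib_j}).
\end{equation*}
The leading coefficient $c$ of $U$ has modulus $1$, and that of $V$ is $ce^{-i\sum(b_j-a_j)}=-c$.
For the function $\varphi_n$ the arcs are $((2j-2)\pi/n,(2j-1)\pi/n)$, $j=1,\dots,n$, and \eqref{rational} reads
\begin{equation}\label{model}
e^{i\pi F_{\varphi_n}(z)/2}=\frac{1+z^n}{1-z^n}.
\end{equation}

Choose $x_0$ with $\Phi(x_0)=M$, put $\zeta=qe^{ix_0}$, and form the polynomial
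\begin{equation*}
(1+\zeta^n)U(z)-(1-\zeta^n)V(z)=2cz^m+\dots+2\zeta^n.
\end{equation*}
By Vieta's formula, the product of its $m$ roots has modulus $q^n$.
Hence it has a root $z_0$ with $|z_0|\le q^{n/m}\le q$.
By \eqref{rational} and \eqref{model},
\begin{equation*}
e^{i\pi F_h(z_0)/2}=e^{i\pi F_{\varphi_n}(\zeta)/2},
\end{equation*}
so $F_h(z_0)-F_{\varphi_n}(\zeta)\in4\mathbb{Z}$.
By \eqref{strip}, the real part of this difference lies in $[-2,2]$.
Therefore $F_h(z_0)=F_{\varphi_n}(\zeta)$.
Now \eqref{conv} and the maximum principle for harmonic functions in the disc $|z|\le q$ yield
\begin{equation*}
\max_x\,(P\ast h)(x)\ge\operatorname{Re}\big(e^{-i\beta\pi/2}F_h(z_0)\big)
=\operatorname{Re}\big(e^{-i\beta\pi/2}F_{\varphi_n}(\zeta)\big)=M.
\end{equation*}
This proves Lemma~1.

\medskip
It remains to carry out the standard topological reduction.
Let
\begin{equation*}
\Sigma=\{\xi\in\mathbb{R}^{2n+1}:\ |\xi_1|+\dots+|\xi_{2n+1}|=2\pi\}.
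\end{equation*}
For $\xi\in\Sigma$, cut $[0,2\pi)$ into consecutive intervals of lengths $|\xi_1|,\dots,|\xi_{2n+1}|$.
Let $h_\xi$ be the $2\pi$-periodic function equal to $\operatorname{sgn}\xi_k$ on the $k$th interval.
Its number of sign changes per period is even and at most $2n+1$, so $h_\xi\in\Gamma_n$.
The map $\xi\mapsto h_\xi$ is odd, and it is continuous into $L$ by dominated convergence.
Since $P$ is bounded, $\xi\mapsto P\ast h_\xi$ is continuous into $C$.

Let $Y\subset X$ be a subspace of dimension $2n$.
We must show that $E(C_{\beta,p}^q,Y)_X\ge M$.
The class contains all constants, so the deviation is infinite unless $1\in Y$.
We may therefore assume that $1\in Y$.

\smallskip
\textit{The case $p=\infty$, $X=C$.}
For $\varepsilon>0$, the norm
\begin{equation*}
N(f)=\|f\|_C+\varepsilon\Big(\frac1{2\pi}\int_0^{2\pi}f^2(t)\,dt\Big)^{1/2}
\end{equation*}
is strictly convex and satisfies $\|f\|_C\le N(f)\le(1+\varepsilon)\|f\|_C$.
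Hence $P\ast h_\xi$ has a unique $N$-nearest element $u_\xi$ in $Y$.
By uniqueness and the compactness of closed balls in $Y$, the map $\xi\mapsto u_\xi$ is odd and continuous.
So is the map
\begin{equation*}
\xi\mapsto u_\xi(\cdot)-u_\xi(0)+\int_0^{2\pi}h_\xi(t)\,dt
\end{equation*}
of $\Sigma$ into $Y$. By Theorem~1 it vanishes at some $\xi$.
Evaluating the resulting identity at the point $0$ gives $h_\xi\perp1$, and it then follows that $u_\xi$ is constant.

Thus $f=P\ast h_\xi$ belongs to $C_{\beta,\infty}^q$.
By Lemma~1, its uniform distance from any constant is at least $M$.
For every $u\in Y$ we obtain
\begin{equation*}
(1+\varepsilon)\|f-u\|_C\ge N(f-u)\ge N(f-u_\xi)\ge\|f-u_\xi\|_C\ge M.
\end{equation*}
So $E(C_{\beta,\infty}^q,Y)_C\ge M/(1+\varepsilon)$, and we let $\varepsilon\to0$.

\smallskip
\textit{The case $p=1$, $X=L$.}
Take a basis $u_1,\dots,u_{2n}$ of $Y$.
The map $\xi\mapsto\big(\int_0^{2\pi}h_\xi u_k\,dt\big)_{k=1}^{2n}$ is odd and, by dominated convergence, continuous.
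Theorem~1 gives $h\in\Gamma_n$ orthogonal to $Y$; in particular, $h\perp1$.
Put $\tilde h(x)=h(-x)$ and
\begin{equation*}
G(t)=\frac1\pi\int_0^{2\pi}P(x-t)h(x)\,dx=(P\ast\tilde h)(-t).
\end{equation*}
Lemma~1, applied to $\tilde h$, shows that $\max G-\min G\ge2M$.
For $\varphi\in L$ and $u\in Y$,
\begin{equation*}
\|P\ast\varphi-u\|_1\ge\int_0^{2\pi}(P\ast\varphi-u)(x)\,h(x)\,dx=\int_0^{2\pi}\varphi(t)G(t)\,dt.
\end{equation*}
Take $\varphi=(\chi_I-\chi_J)/(2\delta)$, where $\chi_I$ and $\chi_J$ are the indicators of arcs of length $\delta$ centred at a maximum point and a minimum point of $G$.
Then $\|\varphi\|_1\le1$ and $\varphi\perp1$.
Letting $\delta\to0$, we get
\begin{equation*}
E(C_{\beta,1}^q,Y)_L\ge\tfrac12(\max G-\min G)\ge M.
\end{equation*}
This completes the proof of Theorem~2.

\medskip
Together with the classical upper estimate, Theorem~2 determines the widths.

\medskip
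\textbf{Theorem 3.}
\textit{Let $q\in(0,1)$, $\beta\in\mathbb{R}$, $n\in\mathbb{N}$, and let $(p,X)$ be $(\infty,C)$ or $(1,L)$. Then
\begin{multline}\label{exact}
d_{2n}(C_{\beta,p}^q,X)=d_{2n-1}(C_{\beta,p}^q,X)=E_n(C_{\beta,p}^q)_X=\|P_{q,\beta}\ast\varphi_n\|_C\\
=\frac4\pi\bigg|\sum_{\nu=0}^\infty\frac{q^{(2\nu+1)n}}{2\nu+1}\sin\Big((2\nu+1)\theta_n\pi-\frac{\beta\pi}{2}\Big)\bigg|,
\end{multline}
where $\theta_n$ is the only solution $\theta\in[0,1)$ of
\begin{equation}\label{theta}
\sum_{\nu=0}^\infty q^{(2\nu+1)n}\cos\Big((2\nu+1)\theta\pi-\frac{\beta\pi}{2}\Big)=0.
\end{equation}
The common value in \eqref{exact} is $\frac4\pi\arctan q^n$ for even integers $\beta$ and $\frac2\pi\ln\frac{1+q^n}{1-q^n}$ for odd integers $\beta$.}

\medskip
\textbf{Proof.}
Keep the notation $P$, $\Phi$, $M$, and put $\alpha=\beta\pi/2$.
The Fourier series of $\varphi_n$ gives
\begin{equation*}
\Phi(x)=\frac4\pi\sum_{\nu=0}^\infty\frac{q^{(2\nu+1)n}}{2\nu+1}\sin\big((2\nu+1)nx-\alpha\big).
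\end{equation*}
Let $y\in[0,\pi/n)$ be a maximum point of the $\pi/n$-periodic function $|\Phi|$.
Then $\Phi'(y)=0$, so $\theta=ny/\pi$ solves \eqref{theta}.
With $w=q^ne^{i\theta\pi}$, the left-hand side of \eqref{theta} is
\begin{equation*}
\operatorname{Re}\frac{e^{-i\alpha}w}{1-w^2}
=q^n\,\frac{(1-q^{2n})\cos\alpha\cos\theta\pi+(1+q^{2n})\sin\alpha\sin\theta\pi}{|1-w^2|^2},
\end{equation*}
which has exactly one zero in $[0,1)$.
This proves the last equality in \eqref{exact}.
For even $\beta$ the zero is $1/2$, and for odd $\beta$ it is $0$.
The series in \eqref{exact} then becomes, up to sign, the Taylor series of $\arctan q^n$ or of $\frac12\ln\frac{1+q^n}{1-q^n}$, respectively.

By Theorem~2 and \eqref{chain}, the other equalities follow from the known bound $E_n(C_{\beta,p}^q)_X\le M$.
For completeness we recall its proof by interpolation (cf.\ \cite{Krein,Nikolskii,Shevaldin}).

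Put $y_k=y-k\pi/n$, $k=0,\dots,2n-1$.
Differentiating the convolution $P\ast\varphi_n$, we find
\begin{equation*}
0=\Phi'(y)=\frac2\pi\sum_{k=0}^{2n-1}(-1)^kP(y_k).
\end{equation*}
The map $T\mapsto(T(y_k))_k$ sends $\mathcal{T}_{2n-1}$ injectively into the hyperplane $\sum(-1)^kv_k=0$ of $\mathbb{R}^{2n}$, and hence onto it.
So some $T\in\mathcal{T}_{2n-1}$ agrees with $P$ at all the points $y_k$.
Since
\begin{equation*}
P(t)=\frac{q\cos(t-\alpha)-q^2\cos\alpha}{1-2q\cos t+q^2},
\end{equation*}
the product $(1-2q\cos t+q^2)(P(t)-T(t))$ is a nonzero trigonometric polynomial of order at most $n$.
Its $2n$ zeros $y_k$ are therefore simple, and it has no others modulo $2\pi$.
Thus $(P-T)(y-t)\,\varphi_n(t)$ does not change sign.
As $T\ast\varphi_n=0$, we get
\begin{equation*}
\frac1\pi\|P-T\|_1=\big|((P-T)\ast\varphi_n)(y)\big|=|\Phi(y)|=M.
\end{equation*}
For $f=A+P\ast\varphi\in C_{\beta,p}^q$, the polynomial $A+T\ast\varphi\in\mathcal{T}_{2n-1}$ satisfies
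\begin{equation*}
\|f-A-T\ast\varphi\|_X\le\frac1\pi\|P-T\|_1\|\varphi\|_p\le M.
\end{equation*}
This completes the proof of Theorem~3.

\medskip
For $n\ge n_q$, Theorems~2 and~3 contain the theorems with the same numbers in \cite{SB1}.
They also cover all $n<n_q$ and give the even-dimensional width $d_{2n}(C_{\beta,1}^q,L)$, which is not treated there.

\end{document}
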